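\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RX}{\RR X}
\newcommand{\RY}{\RR Y}
\DeclareMathOperator{\Map}{Map}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\title[Multiplicativity and higher differentials]{Multiplicativity and higher differentials for patchworked hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

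\begin{abstract}
Let $\RX$ be a real hypersurface obtained by primitive patchworking in a smooth projective toric variety. Filtering its cochains by means of augmentation ideals gives a multiplicative spectral sequence from tropical cohomology to $H^*(\RX;\FF_2)$. Renaudineau and Shaw conjectured that it degenerates at the second page. We disprove this in every smooth projective toric variety of dimension at least four, and we determine exactly which sets of higher pages can carry nonzero differentials.
\end{abstract}
\maketitle

\section{Introduction}

A conjecture of Renaudineau and Shaw \cite{RS} in real algebraic geometry concerns the hypersurfaces $\RX\subset\RY$ that Viro's method produces from a convex unimodular triangulation of a smooth polytope and a choice of signs. We call such data a \emph{patchwork}. Renaudineau and Shaw constructed a spectral sequence from the tropical homology of the hypersurface to $H_*(\RX;\FF_2)$, and used its first page to bound the Betti numbers of $\RX$ by sums of Hodge numbers. Their conjecture states that $d_r=0$ for all $r\geq2$, so that the first differential alone determines the Betti numbers. We show that it is false, and describe all the ways in which the higher pages can be nontrivial.

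\begin{thmx}[Corollary~\ref{cor:necessary}, Corollary~\ref{cor:sufficient}]\label{thmA}
Let $\Delta$ be a smooth lattice polytope of dimension $n\geq2$ and let $R$ be a set of integers. The following statements are equivalent:
\begin{enumerate}
\item There is a patchwork on some multiple $c\Delta$ whose spectral sequence satisfies $\{r\geq2\mid d_r\neq0\}=R$.
\item There is an integer $m\geq0$ such that
\[R=\{r\mid 2\leq r\leq n-2m-2,\ r\equiv n \bmod 2\}.\]
\end{enumerate}
\end{thmx}

Taking $m=0$ gives $d_{n-2}\neq0$ whenever $n\geq4$. Thus the conjecture fails for threefolds in $\PP^4$, and no page independent of the dimension can replace the second one. For $n\leq3$ the conjecture holds for degree reasons. Our triangulations come from the theorem of Knudsen, Mumford and Waterman, and we do not give an explicit value of $c$.

Spectral sequences of this kind have been studied in several settings.

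In \cite{Kal}, Kalinin related the differentials of the spectral sequence of complex conjugation on a real projective hypersurface to the restriction map $H^*(\RR\PP^n;\FF_2)\to H^*(\RX;\FF_2)$.

In \cite{BFMH}, Bihan, Franz, McCrory and van Hamel used powers of augmentation ideals to study real toric varieties. Hower \cite{How} disproved their maximality conjecture with a singular toric variety.

In \cite{BLR}, Brugall\'e, L\'opez de Medrano and Rau extended the bounds of \cite{RS} to nonconvex triangulations. For Calabi--Yau hypersurfaces, Matessi and Renaudineau \cite{MR} studied the first differential through mirror symmetry.

The closest earlier work is by Chenal \cite{Che}. He proved that the pages satisfy Poincar\'e duality and that degeneration at the second page is equivalent to a real Lefschetz property for $\RX\subset\RY$. He verified the conjecture for projective hypersurfaces of odd degree and for a family of triangulations going back to Itenberg and Viro. To our knowledge, no counterexample was known.

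We approach the problem as R\"uping and Stephan \cite{RuS} approach the realization of equivariant chain complexes. They filter the cochains of a free $G$-space by annihilators of powers of the augmentation ideal, show that this filtration is multiplicative, and play the differentials against the product. Their filtration applies fibrewise to the folding map of $\RX$, and it yields the dual of the spectral sequence of \cite{RS}. The Leibniz rule then ties all higher differentials to a single ideal of $H^*(\RY;\FF_2)$. This part recovers Chenal's duality and criterion, and we include the short proofs. The new part is the following theorem, which prescribes that ideal.

\begin{thmx}[Theorem~\ref{thm:realize}]\label{thmB}
Let $\Delta$ be a smooth lattice polytope of dimension $n\geq2$ and let $0\leq m\leq(n-1)/2$. For infinitely many $c$ there is a patchwork on $c\Delta$ such that the restriction map $H^q(\RY;\FF_2)\to H^q(\RX;\FF_2)$ is
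\begin{enumerate}
\item injective for $q\leq m$, and
\item zero for $q>m$.
\end{enumerate}
\end{thmx}

The difficulty is that the signs in one orthant determine the signs in all others. We get around it with a congruence modulo $4$. It provides arbitrarily fine systems of walls in $\RY$ whose lattice points all have the same sign, however the walls cross after folding. Example~\ref{ex:projective} shows the idea in projective space, where a single wall already disproves the conjecture.

Section~\ref{sec:conv} fixes the notation for patchworks. Section~\ref{sec:filt} introduces the filtration and recalls what is known about the first page. Products are the subject of Section~\ref{sec:mult}, and in Section~\ref{sec:diff} we use them to compute the ranks of the higher differentials. The walls are constructed in Section~\ref{sec:walls}. In Section~\ref{sec:real} we prove Theorem~\ref{thmB} and finish the proof of Theorem~\ref{thmA}.

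\section{Conventions and formulas for patchworks}\label{sec:conv}

We write $\FF=\FF_2$ and take all cohomology with coefficients in $\FF$. Fix $n\geq2$ and an $n$-dimensional lattice polytope
\[\Delta=\{v\in\RR^n\mid h_i(v)\geq0\text{ for }1\leq i\leq N\},\qquad h_i(v)=\langle u_i,v\rangle+a_i,\]
where $u_1,\ldots,u_N\in\ZZ^n$ are the primitive inward facet normals. We assume that $\Delta$ is \emph{smooth}: at each vertex, the normals of the facets through it form a basis of $\ZZ^n$.

For a face $F$, let $V_F$ be the quotient of $\FF^n$ by the span of the $u_i$ with $h_i|_F=0$. The real locus of the toric variety of $\Delta$ is
\[\RY=(\Delta\times\FF^n)/\!\sim,\]
where $(v,s)\sim(v,s')$ if $s$ and $s'$ agree in $V_F$ for the smallest face $F$ containing $v$. It is a closed connected $n$-manifold, and its cohomology ring is generated in degree one \cite{DJ}. Rescaling identifies the manifolds obtained from $\Delta$ and from $c\Delta$. A polyhedral subdivision $\mathcal P$ of $\Delta$ lifts to a regular cell decomposition $\widetilde{\mathcal P}$ of $\RY$.

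A subdivision is \emph{convex} if its maximal cells are the domains of linearity of a convex function. A lattice triangulation is \emph{unimodular} if its maximal simplices have volume $1/n!$.

\begin{definition}
A \emph{patchwork} on $\Delta$ is a convex unimodular triangulation $K$ together with a function $\varepsilon\colon\Delta\cap\ZZ^n\to\{\pm1\}$. The copy $(w,s)$ of a lattice point $w$ gets the sign
\begin{equation}\label{eq:sign}
\varepsilon(w)(-1)^{\langle s,w\rangle}.
\end{equation}
The hypersurface $\RX\subset\RY$ meets each simplex of $\widetilde K$ in the convex hull of the midpoints of those edges whose ends have different signs.
\end{definition}

By Viro's theorem \cite{Vir}, the pair $(\RY,\RX)$ is homeomorphic to the pair given by a smooth real algebraic hypersurface with Newton polytope $\Delta$.

\begin{remark}\label{rem:even}
Consider a patchwork on $c\Delta$ with $c$ even. If a lattice point $w$ lies on the $i$-th facet, then $\langle u_i,w\rangle=-ca_i$ is even. So \eqref{eq:sign} depends only on the point $(w,s)$ of $\RY$. Extending these signs affinely over each simplex gives a function $f\colon\RY\to[-1,1]$ with $\RX=f^{-1}(0)$. The subpolyhedra
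\[B_+=\{f\geq0\},\qquad B_-=\{f\leq0\}\]
cover $\RY$ and intersect in $\RX$.
\end{remark}

The following standard consequence of Poincar\'e duality is needed in Section~\ref{sec:real}.

\begin{lemma}\label{lem:cover}
Let $P\subset\RY$ be a closed subpolyhedron. If every class in $H^{n-q}(\RY)$ vanishes on $\RY\setminus P$, then $H^q(\RY)\to H^q(P)$ is injective.
\end{lemma}
\begin{proof}
A class $\alpha$ in the kernel vanishes on an open regular neighbourhood of $P$. This neighbourhood and $\RY\setminus P$ form an open cover of $\RY$. The relative cup product shows that $\alpha\beta=0$ for all $\beta\in H^{n-q}(\RY)$, so $\alpha=0$.
\end{proof}

\section{The filtration and the first page}\label{sec:filt}

Fix a patchwork $(K,\varepsilon)$ on $\Delta$. Consider the pairs $\gamma=(\sigma,F)$, where $\sigma$ is a simplex of $K$ and $F$ is a face of $\Delta$ containing $\sigma$. Set $(\sigma,F)\leq(\sigma',F')$ if $\sigma\supset\sigma'$ and $F\subset F'$. This is the face poset of the cell decomposition of the tropical toric variety $Y$ dual to $K$. The pairs with $\dim\sigma\geq1$ are the cells of the tropical hypersurface $X$.

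For an edge $e=[w,w']$ of $K$ in $F$, the set
\[T(e,F)=\{s\in V_F\mid(-1)^{\langle s,w-w'\rangle}=-\varepsilon(w)\varepsilon(w')\}\]
is an affine hyperplane of $V_F$. Define
\[T_Y(\sigma,F)=V_F,\qquad T_X(\sigma,F)=\bigcup_{e\subset\sigma}T(e,F).\]
For $\gamma\leq\gamma'$, the projection $V_{F'}\to V_F$ maps $T_X(\gamma')$ to $T_X(\gamma)$.

The pair $(\RY,\RX)$ has a regular cell structure whose cells over $\gamma$ are indexed by $T_Y(\gamma)$ and $T_X(\gamma)$, respectively; see \cite{RS,Che}. The simplicial cochains of its barycentric subdivision are therefore
\begin{equation}\label{eq:cochains}
C^q(\RX)=\prod_{\gamma_0<\cdots<\gamma_q}\Map(T_X(\gamma_q),\FF),
\end{equation}
and likewise for $\RY$.

Let $T$ be an affine space over $\FF$ with translation group $G$, and let $I\subset\FF G$ be the augmentation ideal. As in \cite[\S3]{RuS}, put
\[F^p\Map(T,\FF)=\{\varphi\mid\varphi.\lambda=0\text{ for all }\lambda\in I^{p+1}\}.\]
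These are the polynomial functions of degree at most $p$. In particular, pulling back along an affine map preserves $F^p$.

\begin{definition}
We filter $\Map(T_Y(\gamma),\FF)$ as above. A function on $T_X(\sigma,F)$ lies in $F^p$ if its restriction to $T(e,F)$ does for every edge $e\subset\sigma$. Through \eqref{eq:cochains} we obtain finite increasing filtrations of $C^*(\RY)$ and $C^*(\RX)$ by subcomplexes. We denote their spectral sequences by $E_r(Y)$ and $E_r(X)$, indexed so that
\[d_r\colon E_r^{p,q}\to E_r^{p-r,q+1},\qquad E_\infty^{p,q}=F^pH^q/F^{p-1}H^q.\]
\end{definition}

Restriction of cochains preserves the filtrations and so induces a map $E_r(Y)\to E_r(X)$.

\begin{remark}
Renaudineau and Shaw filter the vector space with basis $T_X(\sigma,F)$ by the subspaces $K_p$ spanned by the sums over $p$-dimensional affine subspaces of the $T(e,F)$. Equivalently, $K_p=\sum_eI^p\,\FF[T(e,F)]$. Our $F^p$ is the annihilator of $K_{p+1}$. Hence, from the first page on, $E_r(X)$ is the linear dual of their spectral sequence, and the two have differentials of the same ranks.
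\end{remark}

We recall the description of the first page.

\begin{theorem}[\cite{RS,ARS}]\label{thm:first}
The groups $E_1^{p,q}(X)$ and $E_1^{p,q}(Y)$ are the tropical cohomology groups of $X$ and $Y$ with coefficients in $\FF$. Moreover,
\begin{enumerate}
\item $E_1^{p,q}(Y)=0$ for $p\neq q$, and
\item $E_1^{p,q}(Y)\to E_1^{p,q}(X)$ is an isomorphism for $p+q<n-1$.
\end{enumerate}
\end{theorem}

The identification is from \cite{RS}. The two further statements are proved in \cite{ARS} for integral tropical homology, which is shown there to be torsion free. They pass to $\FF$ by universal coefficients.

\section{Products on the pages}\label{sec:mult}

In \eqref{eq:cochains}, a cup product is computed by pulling back two functions to $T_X(\gamma_q)$ and multiplying them pointwise. So the argument of \cite[\S4]{RuS} applies on each affine space separately.

\begin{proposition}\label{prop:mult}
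The cup product maps $F^p\otimes F^{p'}$ to $F^{p+p'}$. Hence $E_r(Y)\to E_r(X)$ is a map of multiplicative spectral sequences. The product on the first page is the tropical cup product.
\end{proposition}
\begin{proof}
For functions $\varphi,\psi$ on an affine space and $\lambda=g-1$ with $g\in G$, we have
\[(\varphi\psi).\lambda=(\varphi.\lambda)\psi+\varphi(\psi.\lambda)+(\varphi.\lambda)(\psi.\lambda).\]
A function lies in $F^p$ if and only if all such $\lambda$ map it to $F^{p-1}$. The first claim follows by induction on $p+p'$. A multiplicative filtration gives a multiplicative spectral sequence \cite[Theorem~2.14]{McC}.

The graded ring associated to $\Map(T,\FF)$ is a polynomial ring on the linear forms modulo their squares, which is the exterior algebra on $\operatorname{Hom}(G,\FF)$. Thus the induced product of coefficients is the wedge product, which defines the tropical cup product.
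\end{proof}

Note that $E_1^{p,q}(X)=0$ unless $0\leq p,q\leq n-1$. Tropical Poincar\'e duality \cite{JRS} states that $E_1^{n-1,n-1}(X)\cong\FF$ and that the products
\begin{equation}\label{eq:pairing}
E_r^{p,q}(X)\otimes E_r^{n-1-p,n-1-q}(X)\to E_r^{n-1,n-1}(X)
\end{equation}
are perfect pairings for $r=1$. The Leibniz rule carries this to the later pages.

\begin{lemma}[cf.~\cite{Che}]\label{lem:adjoint}
For all $r\geq1$ the pairings \eqref{eq:pairing} are perfect, and $d_r$ is self-adjoint with respect to them.
\end{lemma}
\begin{proof}
No nonzero differential enters or leaves bidegree $(n-1,n-1)$, so that entry is $\FF$ on every page. Let $a\in E_r^{p,q}$ and $b\in E_r^{n-1-p+r,n-2-q}$. Then $ab\in E_r^{n-1+r,n-2}=0$, and the Leibniz rule gives $d_r(a)\,b=a\,d_r(b)$. If the pairings on $E_r$ are perfect, the kernel of $d_r$ is therefore the orthogonal complement of its image. So the pairings on $E_{r+1}$ are perfect.
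\end{proof}

\section{The differentials on the higher pages}\label{sec:diff}

In this section we express the ranks of all higher differentials through the ideal
\[J=\ker\big(H^*(\RY)\to H^*(\RX)\big).\]
By Theorem~\ref{thm:first} and duality,
\begin{equation}\label{eq:cross}
E_1^{p,q}(X)=0\quad\text{unless $p=q$ or $p+q=n-1$.}
\end{equation}

\begin{proposition}[cf.~\cite{Che}]\label{prop:ranks}
Let $r\geq2$. The differential $d_r$ of $E_r(X)$ vanishes unless $r=n-2q$ for an integer $q\geq1$. In that case its only possibly nonzero components are
\[E_r^{n-q,q-1}\to E_r^{q,q}\qquad\text{and}\qquad E_r^{n-1-q,n-1-q}\to E_r^{q-1,n-q},\]
and both have rank $\dim J^q$.
\end{proposition}
\begin{proof}
The differential $d_r$ changes the difference of the two degrees by $r+1$ and their sum by $1-r$. Both numbers are nonzero. So a nonzero component goes from one of the two lines in \eqref{eq:cross} to the other. Solving for the bidegrees gives $r=n-2q$ and the two listed components. They are adjoint by Lemma~\ref{lem:adjoint}, so it suffices to compute the rank of the first.

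We have $2q\leq n-2$. By \eqref{eq:cross}, no nonzero differential leaves bidegree $(q,q)$ on any page, and the only one that can enter it is the listed component of $d_r$. Also $E_1^{p,q}(X)=0$ for $p<q$, so that $E_\infty^{q,q}(X)=F^qH^q(\RX)$. The spectral sequence of $Y$ is concentrated on the diagonal and hence has no nonzero differentials. Thus the restriction map factors as
\[H^q(\RY)=E_1^{q,q}(Y)\xrightarrow{\ \cong\ }E_1^{q,q}(X)=E_r^{q,q}(X)\twoheadrightarrow E_\infty^{q,q}(X)\subset H^q(\RX).\]
The kernel of the surjection is the image of $d_r$, which is therefore isomorphic to $J^q$.
\end{proof}

We obtain the first half of Theorem~\ref{thmA}.

\begin{corollary}\label{cor:necessary}
For every patchwork there is an integer $m\geq0$ such that a differential $d_r$ with $r\geq2$ is nonzero exactly if $r\leq n-2m-2$ and $r\equiv n\bmod 2$.
\end{corollary}
\begin{proof}
The ring $H^*(\RY)$ satisfies Poincar\'e duality and is generated in degree one. So a nonzero class of degree $q<n$ has a nonzero product with some class of degree one. As $J$ is an ideal, $J^q\neq0$ implies $J^{q+1}\neq0$ for $q<n$. Since $J^0=0$ and $J^n\neq0$, there is an $m\geq0$ such that, for $0\leq q\leq n$, we have $J^q\neq0$ exactly if $q>m$. Now apply Proposition~\ref{prop:ranks}.
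\end{proof}

\section{Walls of constant sign}\label{sec:walls}

To make $J$ large, we need large subcomplexes of $\RY$ that avoid $\RX$. We first prescribe them as polyhedra, and then turn them into subcomplexes with the theorem of Knudsen, Mumford and Waterman.

\begin{theorem}[{\cite[Chapter~III, Theorem~4.1]{KKMS}}]\label{thm:kmw}
Let $\mathcal P$ be a convex polyhedral subdivision of $\Delta$ with rational vertices, and let $c_0\geq1$ be an integer. There are a positive multiple $c$ of $c_0$ and a convex unimodular triangulation of $c\Delta$ that refines $c\mathcal P$.
\end{theorem}

The cited theorem is stated for polyhedral complexes with an integral structure; see also \cite[Section~4]{HPPS}. We apply it after dilating $\mathcal P$ by a multiple of $c_0$ that clears all denominators. It gives a unimodular refinement of a further dilate, defined by a continuous function that is convex on each cell. Adding a small positive multiple of this function to one defining the dilate of $\mathcal P$ shows that the refinement is convex on the whole polytope.

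The simplest wall is a projective hyperplane.

\begin{example}\label{ex:projective}
Let $\Delta$ be the standard simplex and let $c$ be even. Write the lattice points of $c\Delta$ as tuples $(w_0,\ldots,w_n)$ of nonnegative integers with sum $c$. Take $\varepsilon\equiv1$. Then the point of $\RR\PP^n$ with coordinates $x_i=(-1)^{\tau_i}w_i$, where $\tau_i\in\{0,1\}$, has sign $(-1)^{\sum\tau_iw_i}$. On the hyperplane $\sum x_i=0$ we have $\sum\tau_iw_i=c/2$. So all lattice points of this hyperplane have the same sign.

By Theorem~\ref{thm:kmw}, for suitable $c$ there is a convex unimodular triangulation refining the subdivision by the hyperplanes $\sum\tau_iw_i=c/2$, for all $\tau$. Then $\{\sum x_i=0\}$ is a subcomplex disjoint from $\RX$. Hence $\RX$ lies in an affine chart, and $J$ contains every class of positive degree. For $n=4$, Proposition~\ref{prop:ranks} shows that $d_2\colon E_2^{3,0}\to E_2^{1,1}$ is nonzero.
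\end{example}

In general we use the real moment-angle manifold of $\Delta$ in place of homogeneous coordinates. This is the compact set
\[Z=\big\{\big((-1)^{\tau_i}h_i(v)\big)_{i=1}^N\ \big|\ v\in\Delta,\ \tau\in\{0,1\}^N\big\}\subset\RR^N.\]
Define $\pi\colon Z\to\RY$ by sending the point given by $(v,\tau)$ to $(v,\sum_i\tau_iu_i)$. This is the quotient map for the kernel of $\FF^N\to\FF^n$, $\tau\mapsto\sum\tau_iu_i$, acting by sign changes. The action is free because $\Delta$ is smooth. So $\pi$ is a finite covering.

The linear forms
\[L_j(x)=4x_j+\sum_{i=1}^Nx_i,\qquad1\leq j\leq N,\]
are a system of coordinates on $\RR^N$, and all their coefficients are congruent to $1$ modulo $4$.

\begin{definition}
For an integer $D\geq1$, let
\[W_D=\pi\big(\{x\in Z\mid L_j(x)\in\tfrac1D\ZZ\text{ for some }j\}\big)\subset\RY.\]
Let $\mathcal P_D$ be the subdivision of $\Delta$ by the zero sets of the affine functions
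\[v\mapsto L_j\big((-1)^{\tau_1}h_1(v),\ldots,(-1)^{\tau_N}h_N(v)\big)-b\]
for all $j$, all $\tau$ and all $b\in\frac1D\ZZ$.
\end{definition}

Only finitely many of these functions have a zero in $\Delta$. The sum of their absolute values shows that $\mathcal P_D$ is convex. Its vertices are rational, and $W_D$ is a subcomplex of $\widetilde{\mathcal P}_D$. If $D'$ divides $D$, then $\mathcal P_D$ refines $\mathcal P_{D'}$ and $W_{D'}\subset W_D$.

Fix a metric on $\RY$. The walls cut $\RY$ into small pieces.

\begin{lemma}\label{lem:small}
Let $\eta>0$. For all sufficiently large $D$, the following sets have diameter less than $\eta$:
\begin{enumerate}
\item every cell of $\widetilde{\mathcal P}_D$;
\item every path in $\RY$ that avoids $W_D$, except possibly at its endpoint.
\end{enumerate}
\end{lemma}
\begin{proof}
Each such cell or path lifts to $Z$. On the lift, every $L_j$ takes its values in a closed interval of length $1/D$. Since the $L_j$ are coordinates, the diameter of the lift is at most a constant times $1/D$. The claim follows because $\pi$ is uniformly continuous.
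\end{proof}

The next lemma is the reason for our choice of the $L_j$. For a lattice point $w\in c\Delta$, define nonnegative integers $H_i(w)$ and a sign $\varepsilon_0(w)$ by
\[H_i(w)=c\,h_i(w/c)=\langle u_i,w\rangle+ca_i,\qquad\varepsilon_0(w)=(-1)^{\lfloor\frac12\sum_iH_i(w)\rfloor}.\]

\begin{lemma}\label{lem:sign}
Suppose that $4D$ divides $c$. If $w$ is a lattice point of $c\Delta$ and $(w/c,s)\in W_D$, then $\varepsilon_0(w)(-1)^{\langle s,w\rangle}=1$.
\end{lemma}
\begin{proof}
Choose a preimage $x\in Z$ of the point, given by $(w/c,\tau)$, with $L_j(x)\in\frac1D\ZZ$ for some $j$. By Remark~\ref{rem:even} we may assume that $s=\sum_i\tau_iu_i$. The number
\[c\,L_j(x)=4(-1)^{\tau_j}H_j(w)+\sum_i(-1)^{\tau_i}H_i(w)\]
is divisible by $4$. As $(-1)^{\tau_i}=1-2\tau_i$, we obtain
\[\sum_iH_i(w)\equiv2\sum_i\tau_iH_i(w)\pmod4.\]
Thus $\frac12\sum_iH_i(w)$ is an integer of the same parity as $\sum_i\tau_iH_i(w)$. Since $c$ is even, the latter has the parity of $\sum_i\tau_i\langle u_i,w\rangle=\langle s,w\rangle$.
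\end{proof}

\section{Realizable differentials}\label{sec:real}

With the signs $\varepsilon_0$, the walls confine $\RX$ to small chambers. We now reverse the signs along a skeleton in order to let $\RX$ carry the homology of low degree.

\begin{theorem}\label{thm:realize}
Let $0\leq m\leq(n-1)/2$. For infinitely many $c$ there is a patchwork on $c\Delta$ with $J^q=0$ for $q\leq m$ and $J^q=H^q(\RY)$ for $q>m$.
\end{theorem}
\begin{proof}
We first choose the skeleton. Let $\eta_1>0$ be so small that every subset of $\RY$ of diameter at most $\eta_1$ lies in a contractible open set. Choose $D_1$ as in Lemma~\ref{lem:small} for $\eta_1$. Every component of $\RY\setminus W_{D_1}$ then has diameter at most $\eta_1$, so all classes of positive degree vanish on $\RY\setminus W_{D_1}$. By Lemma~\ref{lem:cover}, restriction to $W_{D_1}$ is injective in degrees less than $n$.

Let $S\subset\Delta$ be the $m$-skeleton of $\mathcal P_{D_1}$, and let $\widetilde S$ be its preimage in $\RY$. Then $A=W_{D_1}\cap\widetilde S$ is the $m$-skeleton of $W_{D_1}$. Hence
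\begin{equation}\label{eq:A}
H^q(\RY)\to H^q(A)\quad\text{is injective for }q\leq m.
\end{equation}

Next we choose the patchwork. Let $U$ be an open neighbourhood of $\widetilde S$ that deformation retracts onto $\widetilde S$. Take $0<\eta\leq\eta_1$ such that $U$ contains all points at distance less than $2\eta$ from $\widetilde S$. Let $D$ be a multiple of $D_1$ that satisfies Lemma~\ref{lem:small} for $\eta$. By Theorem~\ref{thm:kmw}, there are arbitrarily large multiples $c$ of $4D$ for which $c\mathcal P_D$ has a convex unimodular refinement $K$. Fix one, and set
\[\varepsilon(w)=\begin{cases}-\varepsilon_0(w)&\text{if }w/c\in S,\\ \phantom{-}\varepsilon_0(w)&\text{otherwise.}\end{cases}\]
The sets $A$, $W_D$ and $\widetilde S$ are subcomplexes of $\widetilde K$. By Lemma~\ref{lem:sign}, a vertex of $W_D$ is negative exactly if it lies in $\widetilde S$. In particular, $f=-1$ on $A$, so that $A\subset B_-$ in the notation of Remark~\ref{rem:even}.

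We claim that
\begin{equation}\label{eq:B}
H^q(\RY)\to H^q(B_-)\quad\text{is zero for }q>m.
\end{equation}
Let $C$ be a component of $B_-$. If $C$ avoids $W_D$, then its diameter is at most $\eta$, and all classes of positive degree vanish on it.

Otherwise, let $z\in C$. Follow a path in $C$ from $z$ to $W_D$ until it first meets $W_D$, say at $z'$. By Lemma~\ref{lem:small}, the distance from $z$ to $z'$ is less than $\eta$. The smallest simplex containing $z'$ lies in $W_D$, and it has a negative vertex because $f(z')\leq0$. That vertex belongs to $\widetilde S$. The simplex has diameter less than $\eta$, so $z\in U$. Thus $C\subset U$, and $U$ has no cohomology above degree $m$. This proves \eqref{eq:B}. As $\RX\subset B_-$, it follows that $J^q=H^q(\RY)$ for $q>m$.

Finally, let $q\leq m$ and $\alpha\in J^q$. The relative Mayer--Vietoris sequence gives
\[H^q(\RY,\RX)\cong H^q(\RY,B_+)\oplus H^q(\RY,B_-).\]
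So $\alpha=\alpha_++\alpha_-$, where $\alpha_\pm\in H^q(\RY)$ vanishes on $B_\pm$. Since $A\subset B_-$, we have $\alpha_-=0$ by \eqref{eq:A}. Since $n-q>m$ and $\RY\setminus B_+\subset B_-$, Lemma~\ref{lem:cover} and \eqref{eq:B} show that $\alpha_+=0$. Hence $J^q=0$.
\end{proof}

This yields the second half of Theorem~\ref{thmA}.

\begin{corollary}\label{cor:sufficient}
For every $m\geq0$ there is a patchwork on a multiple of $\Delta$ such that a differential $d_r$ with $r\geq2$ is nonzero exactly if $r\leq n-2m-2$ and $r\equiv n\bmod2$.
\end{corollary}
\begin{proof}
For $m\geq\lfloor(n-1)/2\rfloor$ no $r\geq2$ satisfies the condition, so we may assume that $m\leq(n-1)/2$. The group $H^q(\RY)$ is nonzero for $0\leq q\leq n$, because the ring is generated in degree one and is nonzero in degree $n$. Now combine Theorem~\ref{thm:realize} with Proposition~\ref{prop:ranks}.
\end{proof}

\begin{remark}
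For $m=0$, all higher differentials have the largest rank that Proposition~\ref{prop:ranks} allows. The total dimension of $E_2(X)$ then exceeds the total Betti number of $\RX$ by
\[4\sum_{q=1}^{\lfloor n/2\rfloor-1}\dim H^q(\RY).\]
In this case $\widetilde S$ is finite, so the proof also shows that all components of $\RX$ can be made arbitrarily small.
\end{remark}

\begin{remark}
Some condition on $c$ is necessary. A hypersurface of odd degree in $\RR\PP^n$ is Poincar\'e dual to the generator $\omega\in H^1(\RR\PP^n)$. Then $\omega^{n-1}$ is nonzero on $\RX$, so $J^q=0$ for $q<n$ and the conjecture holds, as observed in \cite{Che}.
\end{remark}

For projective space, the ideal $J$ is generated by a power of $\omega$, and Theorem~\ref{thmA} lists all possible ranks of the higher differentials. For other toric varieties we have classified the pages with nonzero differential, but not the ranks. We have also not determined which degrees occur.

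\begin{question}
Which ideals of $H^*(\RY)$ arise as $J$ for a patchwork? What is the smallest degree of a patchworked threefold in $\PP^4$ with $d_2\neq0$, and do such threefolds exist in every sufficiently large even degree?
\end{question}

\end{document}
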